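\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Nn}{\mathbb{Z}_{>0}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Bp}{\mathbf{B}_{+}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}
\newcommand{\Div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

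\begin{document}

\title[ACC for lengths of Fano pairs]{ACC for lengths of Fano pairs with a zero-dimensional log canonical center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the ACC conjecture of Fujino and Ishitsuka on lengths of extremal rays, in every dimension, for log canonical Fano pairs which have a zero-dimensional log canonical center.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Fano pair} is a projective log canonical (lc) pair $(X,\Delta)$ over $\Cc$ such that $-(K_X+\Delta)$ is ample. Its \emph{length}, or pseudoindex, is
\[
l(X,\Delta)\coloneqq\inf\{-(K_X+\Delta)\cdot C\mid C\subseteq X\text{ is an integral curve}\}.
\]
If $\rho(X)=1$, this is the length of the unique extremal ray. Fujino and Ishitsuka \cite{FI13} conjectured that the numbers $l(X)=l(X,0)$ satisfy the ascending chain condition (ACC) when $X$ runs over the $\Qq$-factorial lc Fano varieties of Picard number one and fixed dimension. They proved this for toric varieties. For $\delta$-lc varieties with $\delta>0$ fixed, only finitely many lengths occur, by Birkar's boundedness theorem \cite{Bir21}. Extremal rays of length greater than $\dim X$ were recently described in \cite{FJLR26}.

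\medskip

A closely related invariant is the \emph{Fano index} $q(X,\Delta)$, the largest $q$ such that $-(K_X+\Delta)\sim_\Rr qA$ for a Cartier divisor $A$. Hacon, M\textsuperscript{c}Kernan and Xu \cite{HMX14} proved the ACC for Fano indices when the coefficients of $\Delta$ satisfy the descending chain condition (DCC). If $\rho(X)=1$, the length is an integer multiple of the Fano index. This does not give the conjecture, because the integer might be unbounded.

\medskip

In this paper we prove the conjecture, together with its version for pairs, when some point is an lc center. Neither a group action nor a bound on the volume is assumed.

\begin{theorem}[ACC for lengths]\label{thm:acc}
Let $n\in\Nn$, and let $\Ii\subseteq[0,1]$ be a DCC set. Let $\Ss$ consist of the Fano pairs $(X,\Delta)$ such that
\begin{enumerate}
\item $X$ is $\Qq$-factorial, $\dim X=n$ and $\rho(X)=1$,
\item $\Delta$ has coefficients in $\Ii$, and
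\item $(X,\Delta)$ has a zero-dimensional lc center.
\end{enumerate}
Then $\{l(X,\Delta)\mid (X,\Delta)\in\Ss\}$ satisfies the ACC. Moreover, for every $\epsilon>0$ there is $q_0>0$ such that $q(X,\Delta)\ge q_0$ for all $(X,\Delta)\in\Ss$ with $l(X,\Delta)\ge\epsilon$.
\end{theorem}

We do not know how to remove condition (3), so the conjecture of \cite{FI13} is not settled here in full.

\medskip

Theorem \ref{thm:acc} is deduced from a bound on Cartier indices, which needs neither $\Qq$-factoriality nor Picard number one.

\begin{theorem}[Boundedness of the index]\label{thm:point}
Let $n,p\in\Nn$ and $\epsilon>0$. There is $N\in\Nn$ with the following property. If $(X,\Delta)$ is a Fano pair of dimension $n$ such that
\begin{enumerate}
\item $p\Delta$ is integral,
\item $l(X,\Delta)\ge\epsilon$, and
\item $(X,\Delta)$ has a zero-dimensional lc center,
\end{enumerate}
then $N(K_X+\Delta)$ is Cartier. In particular, the lengths of the $n$-dimensional Fano pairs satisfying (1) and (3) can accumulate only at $0$.
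\end{theorem}

The pairs in Theorem \ref{thm:point} do not form a bounded family. For instance, they include the projective cones over all polarized abelian varieties of dimension $n-1$.

\medskip

At the zero-dimensional lc center itself, the index is bounded by the recent index theorem for semi-log canonical Calabi--Yau pairs \cite{OAI26}. Our work consists in passing from this point to the rest of $X$. A Fano pair which is not klt has a unique minimal lc center, and the next theorem allows this center to have any dimension. Its proof does not use \cite{OAI26}.

\begin{theorem}[The minimal center controls the index]\label{thm:main}
Let $n,m\in\Nn$ and $\epsilon>0$. There is $N\in\Nn$ with the following property. If $(X,\Delta)$ is a Fano pair of dimension $n$ such that
\begin{enumerate}
\item $m\Delta$ is integral,
\item $l(X,\Delta)\ge\epsilon$, and
\item $(X,\Delta)$ is not klt, and $m(K_X+\Delta)$ is Cartier near its minimal lc center,
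\end{enumerate}
then $N(K_X+\Delta)$ is Cartier.
\end{theorem}

Conditions (2) and (3) are both needed. Let $X=\Pp(1,1,r)$, with coordinate curves $D_0,D_1,D_2$ of degrees $1,1,r$. The minimal lc center of $(X,D_1+D_2)$ is a smooth point, but the index is $r$; here the length is $1/r$. The pair $(X,D_1)$ has length $1+1/r$, and its index is again $r$; here the index is attained on the minimal lc center.

\medskip

Theorem \ref{thm:acc} also applies to klt varieties, through an auxiliary boundary.

\begin{corollary}\label{cor:aux}
Let $\Ss$ be as in Theorem \ref{thm:acc}, and let $\gamma_0>0$. Then the set
\[
\{l(X)\mid K_X+\Delta\equiv\gamma K_X\text{ for some }(X,\Delta)\in\Ss\text{ and some }\gamma\ge\gamma_0\}
\]
satisfies the ACC.
\end{corollary}

The theorem of Fujino and Ishitsuka is a special case. If $X$ is toric, take for $\Delta$ the sum of all invariant prime divisors except one of largest degree; then $\gamma\ge 1/(n+1)$.

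\medskip

Section \ref{sec:ideas} outlines the argument in a special case, and Section \ref{sec:prelim} collects the tools. We prove Theorem \ref{thm:main} in Section \ref{sec:proof} and derive the other statements in Section \ref{sec:rest}.

\section{The main ideas in the proof}\label{sec:ideas}

This section is informal and is not used later. Assume that $\Delta=0$, that $X$ is klt away from one lc center $x$, and that $L=-K_X$ is Cartier at $x$. Let $\Sigma_r$ be the locus where $rL$ is not Cartier.

\medskip

Suppose that $L$ has very large index at a point $y$. By the finite degree formula of Xu and Zhuang \cite{XZ21}, the local volume of $X$ at $y$ is very small. On the other hand, the bound $L\cdot C\ge\epsilon$ for curves implies a lower bound for $L^n$. Counting sections as in \cite{Liu18}, we find a divisor $D\sim_\Qq\eta L$, with $\eta$ small, which has an lc center through $y$. We cut this center down by the method of Angehrn and Siu \cite{AS95}. If $\Sigma_1$ is finite, we can continue until $y$ is an isolated non-klt point. Since $x$ is a second non-klt point, this contradicts the connectedness theorem.

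\medskip

In general the cutting stops at a positive-dimensional center $V\subseteq\Sigma_r$. The connectedness theorem alone does not exclude a long chain of such centers, joining $x$ to $y$, along which the index grows slowly. To bound the chain we use a linear family of divisors
\[
D_t=t\pi^*L-S,
\]
where $\pi\colon Y\to X$ is birational and $S$ is supported on lc places over $x$. As $t$ decreases, each point $y$ enters the augmented base locus of $D_t$ at some time $t(y)$. We show that these times lie in a fixed compact subinterval of $(0,\infty)$. At time $t(y)$, the point $y$ lies in a positive-dimensional fiber of a contraction. Connectedness in that fiber forces $V$ to contain a contracted curve of bounded degree. Comparing its degree on two models gives
\[
\sup_{\Sigma_{r'}}t\le\theta\cdot\sup_{\Sigma_r}t,
\]
where $\theta<1$ is fixed and $r'$ depends only on $r$, $n$ and $\epsilon$. After a bounded number of steps the non-Cartier locus is empty.

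\medskip

If there are positive-dimensional lc centers, we repeat this on each of them, in order of increasing dimension. The restriction of $L$ to an lc center is only a $\Qq$-divisor, which is the reason for Definition \ref{def:adapted}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pairs and lc centers}

We follow \cite{KM98,Kol13}, except that $a(E,X,B)$ denotes the \emph{log} discrepancy. It is extended homogeneously to valuations. A pair $(X,B)$ consists of a normal variety and a divisor $B\ge0$ with $K_X+B$ $\Rr$-Cartier; it need not be lc. Until Section \ref{sec:rest}, pairs have rational coefficients, except in Theorem \ref{thm:hmx}.

An \emph{lc center} is the center of a divisor of log discrepancy $0$, provided that the pair is lc at its generic point. Where a pair is lc, an intersection of lc centers is a union of lc centers. Thus if $(X,B)$ is lc but not klt at $y$, there is a \emph{minimal center at $y$}, and it is normal at $y$ \cite[Theorem 9.1]{Fuj11}. If $(X,B)$ is klt at $y$, we call $X$ the minimal center at $y$.

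\begin{lemma}\label{lem:meet}
Let $(T,B)$ be a projective lc pair and $g\colon T\to X$ a morphism to a projective variety. Assume that $-(K_T+B)\sim_\Qq g^*A$ with $A$ ample. Then the images of any two lc centers of $(T,B)$ meet. In particular, a non-klt Fano pair has an lc center which is contained in all the others.
\end{lemma}

\begin{proof}
By Stein factorization we may assume that $g_*\Oo_T=\Oo_X$. Let $Z$ be the union of the two images. The vanishing theorem for quasi-log canonical pairs (\cite[Theorem 4.4]{Amb03}, \cite[Theorem 6.3.5]{Fuj17}) gives $H^1(X,I_Z)=0$. Hence $Z$ is connected.
\end{proof}

We call an ample $\Qq$-Cartier $\Qq$-divisor $L$ \emph{$\epsilon$-long} if $L\cdot C\ge\epsilon$ for all curves $C$. For Cartier divisors the next lemma is a standard device.

\begin{lemma}\label{lem:nef}
Let $(Y,B)$ be a projective lc pair of dimension at most $n$, and let $\pi\colon Y\to X$ be a morphism such that $K_Y+B$ is $\pi$-nef. If $L$ is $\epsilon$-long on $X$, then $K_Y+B+\frac{2n}{\epsilon}\pi^*L$ is nef.
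\end{lemma}

\begin{proof}
By the cone theorem \cite[Theorem 1.1]{Fuj11}, every $(K_Y+B)$-negative extremal ray contains a curve $C$ with $-(K_Y+B)\cdot C\le 2n$. This curve is not contracted by $\pi$, so $\pi^*L\cdot C\ge\epsilon$.
\end{proof}

\subsection{Adapted divisors and local volumes}

\begin{definition}\label{def:adapted}
Let $(X,B)$ be a pair and $L$ a $\Qq$-Cartier $\Qq$-divisor. We say that $L$ is \emph{adapted} to $B$ if every prime divisor has coefficient at least $1-\frac1e$ in $B$, where $e$ is the denominator of its coefficient in $L$. We write $\ind_y(L)$ for the least $r\in\Nn$ such that $rL$ is integral and Cartier near $y$.
\end{definition}

An integral divisor is always adapted. Adaptedness is preserved if we increase $B$, multiply $L$ by an integer, or add a principal divisor to $L$.

Let $r=\ind_y(L)$, and shrink $X$ so that $rL=\Div(\varphi)$. The \emph{index one cover} $\sigma\colon\tilde X\to X$ is obtained by adjoining an $r$-th root of $\varphi$ and normalizing. It is cyclic of degree $r$, it has a single point over $y$, and $\sigma^*L$ is principal. It is \'etale outside $\Supp L$, and its ramification index along a prime divisor is the denominator $e$ above. So if $L$ is adapted to $B$, the divisor $\tilde B$ defined by $K_{\tilde X}+\tilde B=\sigma^*(K_X+B)$ is effective.

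If $(X,B)$ has dimension $d$ and is klt at a closed point $y$, its local volume \cite{Li18} is
\[
\nvol(y,X,B)=\inf_v\, a(v,X,B)^d\cdot\vol(v).
\]
Here $v$ runs over the valuations centered at $y$ with finite log discrepancy, and $\vol(v)=\lim_{j\to\infty} d!\,j^{-d}\dim(\Oo_{X,y}/\{v\ge j\})$.

\begin{lemma}\label{lem:nvol}
If $L$ is adapted to $B$, then $\nvol(y,X,B)\le d^d/\ind_y(L)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.3]{XZ21}, the local volume of $(\tilde X,\tilde B)$ at the point over $y$ is $\ind_y(L)\cdot\nvol(y,X,B)$. It is at most $d^d$ by \cite[Theorem 1.6 and Appendix A]{LX19}.
\end{proof}

\subsection{Adjunction}

Let $V$ be an lc center of a pair $(X,B)$, and let $\nu\colon V^\nu\to X$ be the normalization of $V$. Let $T$ be an lc place with center $V$. Realize $T$ on a log resolution, and restrict the crepant pullback of $K_X+B$ to it. This gives a sub-pair $(T,B_T)$. For a prime divisor $P$ over $V^\nu$, put
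\begin{equation}\label{eq:alpha}
\alpha(P)\coloneqq\inf_T\ \inf_w\ a(w,T,B_T),
\end{equation}
where $w$ runs over the positive multiples of divisorial valuations of $\Cc(T)$ which restrict to $\ord_P$ on $\Cc(V)$. The inner infimum is the usual lc threshold over the generic point of $P$.

We use the following form of Kawamata's subadjunction, due to Fujino and Hashizume.

\begin{theorem}[{\cite[\S1]{FH23}}]\label{thm:fh}
With the above notation, the following hold.
\begin{enumerate}
\item $\alpha(P)\le1$ for every prime divisor $P$ on $V^\nu$.
\item If $(X,B)$ is lc at $y$ and $V$ is the minimal center at $y$, then $\alpha(P)>0$ for every $P$ whose center contains $y$.
\item If $X$ is projective, there are a resolution $h\colon V'\to V^\nu$, a $\Qq$-divisor $B'$ and a nef $\Qq$-divisor $M'$ such that $K_{V'}+B'+M'\sim_\Qq h^*\nu^*(K_X+B)$ and $a(P,V',B')=\alpha(P)$ for all $P$.
\end{enumerate}
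\end{theorem}

\begin{proposition}[Adjunction for adapted divisors]\label{prop:adj}
Let $V$ be an lc center of a projective pair $(X,B)$, and let $A$ be an ample $\Qq$-divisor on $X$. Let $U\subseteq V$ be the open set of points at which $(X,B)$ is lc with minimal center $V$. Then there is a pair $(V^\nu,\Theta)$ satisfying the following.
\begin{enumerate}
\item $K_{V^\nu}+\Theta\sim_\Qq\nu^*(K_X+B+A)$, and $a(P,V^\nu,\Theta)\le\alpha(P)$ for all $P$.
\item $(V^\nu,\Theta)$ is klt on $U$.
\item Let $y\in U$, and let $G\ge0$ be $\Qq$-Cartier with $V\not\subseteq\Supp G$. If $(X,B+2G)$ is lc at $y$, then so is $(V^\nu,\Theta+\nu^*G)$.
\item Let $L$ be adapted to $B$ with $V\not\subseteq\Supp L$. Then $\nu^*L$ is adapted to $\Theta$, and $\ind_y(\nu^*L)=\ind_y(L)$ for all $y\in U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $F\ge0$ on $V'$ such that $h^*\nu^*A-F$ is ample. For a small rational $\gamma>0$, choose a general effective divisor
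\[
A'\sim_\Qq M'+h^*\nu^*A-\gamma F
\]
with small coefficients; this class is ample. Since $(V',B')$ is sub-klt over $U$, we may assume that $(V',B'+2\gamma F+2A')$ is sub-klt over $U$. Put $\Theta=h_*(B'+\gamma F+A')$. It is effective by Theorem \ref{thm:fh}(1), and
\[
a(P,V^\nu,\Theta)=\alpha(P)-\ord_P(\gamma F+A').
\]
This is at most $\alpha(P)$, and it is at least $\alpha(P)/2$ if the center of $P$ meets $U$. We obtain (1) and (2). If $(X,B+2G)$ is lc at $y$, then \eqref{eq:alpha} gives $\alpha(P)\ge2\ord_P(\nu^*G)$ whenever the center of $P$ contains $y$. This proves (3).

\medskip

For (4), let $P$ be a prime divisor on $V^\nu$, and let $e$ be the denominator of its coefficient in $\nu^*L$. Take the index one cover $(\tilde X,\tilde B)$ of $L$ at a point of $\nu(P)$. Let $\tilde V$ be an lc center dominating $V$, and let $\tilde P$ be a prime divisor on $\tilde V^\nu$ over $P$, with ramification index $e'$. The pullback of $L$ to $\tilde V^\nu$ is integral, so $e$ divides $e'$.

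Every lc place $\tilde T$ with center $\tilde V$ lies over an lc place $T$ with center $V$. Taking residues shows that the generically finite map $(\tilde T,B_{\tilde T})\dashrightarrow(T,B_T)$ is crepant. Restricting a valuation from $\Cc(\tilde T)$ to $\Cc(T)$ therefore preserves its log discrepancy. Since $\ord_{\tilde P}$ restricts to $e'\ord_P$, we get $e'\alpha(P)\le\alpha(\tilde P)$. As $\tilde B\ge0$, Theorem \ref{thm:fh}(1) gives $\alpha(\tilde P)\le1$. Thus $\alpha(P)\le1/e$, and $\nu^*L$ is adapted to $\Theta$.

\medskip

Finally let $y\in U$, $r=\ind_y(L)$ and $r'=\ind_y(\nu^*L)$, so that $r'$ divides $r$. Near $y$, write $rL=\Div(\varphi)$ and $r'\nu^*L=\Div(\psi)$. Multiplying $\varphi$ by a unit, we may assume that $\varphi|_V=\psi^{r/r'}$. Suppose that $r'<r$. Then $z^r-\varphi|_V$ is reducible over $\Cc(V)$. So the index one cover defined by $\varphi$ has two distinct lc centers dominating $V$. Both contain the unique point over $y$, so their intersection contains an lc center through that point. Its image is an lc center through $y$ which is smaller than $V$, a contradiction.
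\end{proof}

\subsection{Boundedness and ACC}

We recall the remaining external results.

\begin{theorem}[Birkar]\label{thm:birkar}
Fix $d\in\Nn$ and $\delta>0$.
\begin{enumerate}
\item \cite[Theorem 1.1]{Bir21} The $\delta$-lc Fano varieties of dimension $d$ form a bounded family.
\item \cite[Theorem 1.1]{Bir23} There is $b\in\Nn$ with the following property. Let $Y$ be a projective $\delta$-lc variety of dimension $d$, and let $M$ be a nef and big $\Qq$-divisor with $M-K_Y$ pseudo-effective. Assume that $M=E+R$, where $E$ is integral and pseudo-effective, and $R\ge0$ has all nonzero coefficients at least $1$. Then $|bM|$ defines a birational map.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:hmx}
Fix $n\in\Nn$ and a DCC set $\Ii\subseteq[0,1]$, and consider lc pairs $(X,\Delta)$ of dimension $n$ with coefficients in $\Ii$.
\begin{enumerate}
\item \cite[Theorems 1.4 and 1.5]{HMX14} The coefficients lie in a fixed finite subset of $\Ii$ if some lc center is contained in all components of $\Delta$, or if $X$ is projective and $K_X+\Delta\equiv0$.
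\item \cite[Corollary 1.10]{HMX14} The Fano indices of the Fano pairs among them satisfy the ACC.
\item \cite[Theorem 5.6]{HLS19} If $\Ii$ is finite, there is a fixed $p\in\Nn$ such that $\Delta$ is a convex combination of divisors $\Delta_j\ge0$ with $(X,\Delta_j)$ lc and $p\Delta_j$ integral.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{OAI26}}]\label{thm:index}
Fix a dimension and a finite set of rational coefficients. There is $k\in\Nn$ such that $k(K_E+B)$ is Cartier and linearly trivial for every connected projective semi-log canonical pair $(E,B)$ with this dimension and these coefficients which satisfies $K_E+B\sim_\Qq0$.
\end{theorem}

The preprint \cite{OAI26} treats dimensions at least four; the lower-dimensional cases were known before.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first turn a lower bound on the degrees of curves into a lower bound on the volume. No assumption is made on the singularities.

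\begin{proposition}\label{prop:volume}
Let $d\in\Nn$ and $\epsilon>0$. There is $v_0>0$ such that $L^d\ge v_0$ whenever $(V,\Theta)$ is a projective pair of dimension $d$, $-(K_V+\Theta)$ is nef, and $L$ is $\epsilon$-long and adapted to $\Theta$.
\end{proposition}

\begin{proof}
Let $V'\to V$ be a log resolution with reduced exceptional divisor $E'$. By \cite{BCHM10}, the pair $(V',\frac12E')$ has a minimal model $(Y,\frac12E)$ over $V$. The variety $Y$ is $\Qq$-factorial and $\frac12$-lc. Let $\pi\colon Y\to V$ be the morphism, and write
\[
K_Y+\Theta_Y=\pi^*(K_V+\Theta),\qquad M=\pi^*L,\qquad c=2d/\epsilon.
\]
The divisor $\Theta_Y-\frac12E$ is anti-nef over $V$ and has effective pushforward. So $\Theta_Y\ge\frac12E$ by the negativity lemma.

Apply Lemma \ref{lem:nef} to a minimal model of $(V',0)$ over $V$. It shows that the sum of $K_{V'}$ and the pullback of $cL$ is pseudo-effective. Hence $K_Y+cM$ is pseudo-effective, and so is
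\[
cM-\Theta_Y=(K_Y+cM)-\pi^*(K_V+\Theta).
\]

Let $F$ be the sum of the prime divisors with coefficient at least $\frac12$ in $\Theta_Y$. Then $2cM-F$ is pseudo-effective. Also $M$ is integral outside $F$, because $F\ge E$ and $L$ is adapted. For $k=\lceil4c\rceil$, write
\[
kM=(\lfloor kM\rfloor-F)+(\{kM\}+F).
\]
The first summand is integral and at least $kM-2F$, so it is pseudo-effective. The nonzero coefficients of the second are at least $1$. Finally, $kM-K_Y=kM+\Theta_Y-\pi^*(K_V+\Theta)$ is pseudo-effective. By Theorem \ref{thm:birkar}(2), $|bkM|$ is birational for some $b$ depending only on $d$. Thus $L^d\ge(bk)^{-d}$.
\end{proof}

In the next two propositions we fix $d\in\Nn$, $\epsilon>0$ and $\mu\in\Qq_{>0}$, and consider the following data.
\begin{itemize}
\item[$(*)$] $(W,\Theta)$ is a projective pair of dimension $d$, the divisor $L$ is $\epsilon$-long and adapted to $\Theta$, and $-(K_W+\Theta)\sim_\Qq\mu L$.
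\end{itemize}
We denote by $\Sigma_r\subseteq W$ the closed set where $rL$ is not an integral Cartier divisor.

\begin{proposition}\label{prop:cut}
Every $r\in\Nn$ has a multiple $r'$, depending only on $r,d,\epsilon,\mu$, with the following property. Assume $(*)$, and let $y\in\Sigma_{r'}$ be a closed point at which $(W,\Theta)$ is klt. Then there is an effective divisor $D\sim_\Qq\eta L$ with $\eta\le\mu/2$, such that $(W,\Theta+D)$ is lc at $y$ and its minimal center at $y$ is contained in $\Sigma_r$.
\end{proposition}

\begin{proof}
Put $\beta=\mu/(4d)$, and let $v_0$ satisfy Proposition \ref{prop:volume} in all dimensions $1\le k\le d$. Choose $R\in\Nn$ with
\[
k^k/R<v_0(\beta/r)^k\qquad\text{for }1\le k\le d,
\]
and set $r'=r\cdot R!$. Then $\ind_y(rL)>R$.

Start with $D=0$. Suppose that $D\sim_\Qq\eta L$ with $\eta\le\mu/2$, that $(W,\Theta+D)$ is lc at $y$, and that its minimal center $V$ at $y$ is not contained in $\Sigma_r$. We will make $V$ smaller while increasing $\eta$ by at most $2\beta$. Since this can happen at most $d$ times, the proposition will follow.

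\medskip

We have $k\coloneqq\dim V\ge1$, because $y\in\Sigma_r$. As $rL$ is Cartier at the generic point of $V$, it is linearly equivalent to a divisor whose support does not contain $V$. Let $(V^\nu,\Theta_V)$ be given by Proposition \ref{prop:adj} for $(W,\Theta+D)$ and $A=\frac{\mu}{4}L$. In the initial step $V=W$, take $\Theta_V=\Theta$ instead. Then $-(K_{V^\nu}+\Theta_V)$ is ample. The restriction of $rL$ to $V^\nu$ is $\epsilon$-long, is adapted to $\Theta_V$, and has index greater than $R$ at $y$. Lemma \ref{lem:nvol} and Proposition \ref{prop:volume} give
\[
\nvol(y,V^\nu,\Theta_V)<k^k/R<(\beta L)^k\cdot V.
\]
So there are a valuation $v$ centered at $y\in V^\nu$ and a number $a>a(v,V^\nu,\Theta_V)$ with $a^k\vol(v)<(\beta L)^k\cdot V$.

For $j$ large and divisible, a dimension count gives a nonzero section of $\Oo_V(j\beta L)$ whose value under $v$ is at least $ja$. It extends to $W$ by Serre vanishing. Dividing its divisor by $j$, we obtain an effective $G\sim_\Qq\beta L$ with $V\not\subseteq\Supp G$ such that $(V^\nu,\Theta_V+\nu^*G)$ is not lc at $y$. By Proposition \ref{prop:adj}(3), the lc threshold $\lambda$ of $G$ with respect to $(W,\Theta+D)$ at $y$ is less than $2$. The pair $(W,\Theta+D+\lambda G)$ has an lc center through $y$ inside $\Supp G$. Its minimal center at $y$ is therefore contained in $V\cap\Supp G$.
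\end{proof}

The following is the central step of the proof.

\begin{proposition}\label{prop:propagate}
For every $\tau>0$ there is $N\in\Nn$, depending only on $d,\epsilon,\mu,\tau$, with the following property. Assume $(*)$, and assume that
\begin{enumerate}
\item $L$ is Cartier near $\Nklt(W,\Theta)$, and
\item there are prime divisors $P_1,\dots,P_k$ over $W$, with $k\ge1$ and $a(P_i,W,\Theta)\le0$, such that $\min_i\ord_{P_i}D\le\tau$ for every effective $D\sim_\Qq L$.
\end{enumerate}
Then $NL$ is Cartier.
\end{proposition}

\begin{proof}
Decreasing $\epsilon$, we may assume that $\theta\coloneqq1-\frac{\epsilon\mu}{8d}$ is positive. Put $c=2d/\epsilon$.

\medskip

\noindent\textbf{Step 1.} We construct a linear family of divisors.

Take a log resolution $W'\to W$ of $(W,\Theta)$ on which all the $P_i$ appear. Let $\Gamma'$ be the part of the crepant pullback of $\Theta$ with coefficients in $(0,1)$. Let $\pi\colon(Y,\Gamma)\to W$ be the log canonical model of the klt pair $(W',\Gamma')$ over $W$ \cite{BCHM10}. Write
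\[
K_Y+\Theta_Y=\pi^*(K_W+\Theta),\qquad S=\Theta_Y-\Gamma.
\]
Then $-S$ is $\pi$-ample and $\pi_*S\ge0$, so $S\ge0$. It follows that $\Theta_Y\ge0$, and that every component of $S$ has coefficient at least $1$ in $\Theta_Y$. The morphism $\pi$ is an isomorphism over the complement of $\pi(\Supp S)\subseteq\Nklt(W,\Theta)$. By (1), we may regard each $\Sigma_r$ as a closed subset of $Y$ disjoint from $S$. Note also that
\begin{equation}\label{eq:ordS}
\ord_{P_i}S=a(P_i,Y,\Gamma)-a(P_i,W,\Theta)\ge a(P_i,W',\Gamma')=1.
\end{equation}

For $t\in\Rr$, put
\[
D_t\coloneqq t\pi^*L-S\sim_\Rr K_Y+\Gamma+(t+\mu)\pi^*L.
\]
The divisor $D_c$ is nef by Lemma \ref{lem:nef}, and $D_t$ is ample for $t\gg0$. So $D_t$ is ample for all $t>c$. If $t>0$ is rational and $D_t$ is big, then \eqref{eq:ordS} gives an effective $D\sim_\Qq L$ with $\ord_{P_i}D\ge1/t$ for all $i$. By (2), $t\ge1/\tau$.

The augmented base locus $\Bp(D_t)$ shrinks as $t$ increases. We conclude that, for every closed point $y\in Y$,
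\begin{equation}\label{eq:range}
t(y)\coloneqq\inf\{t\mid y\notin\Bp(D_t)\}\in[1/\tau,c].
\end{equation}
Since $y\notin\Bp(D_t)$ is an open condition on $t$, we have $y\in\Bp(D_{t(y)})$.

Let $r\in\Nn$, and let $r'$ be given by Proposition \ref{prop:cut}. We claim that
\begin{equation}\label{eq:claim}
t(y)\le\theta\cdot\sup_{z\in\Sigma_r}t(z)\qquad\text{for all }y\in\Sigma_{r'}.
\end{equation}
Granting this, put $r_0=1$ and $r_{j+1}=r_j'$. Then $t(y)\le\theta^jc$ on $\Sigma_{r_j}$. By \eqref{eq:range}, $\Sigma_{r_j}$ is empty as soon as $\theta^jc<1/\tau$, which proves the proposition.

In the remaining steps we prove \eqref{eq:claim}. Fix $y\in\Sigma_{r'}$ and put $t=t(y)$.

\medskip

\noindent\textbf{Step 2.} We describe the contraction at time $t$.

The divisor $\mu\pi^*L$ is nef and big. So the finiteness of ample models \cite[Corollary 1.1.5]{BCHM10} applies to the divisors $D_s$ with $s\in[0,c+1]$. The interval on which $D_s$ is pseudo-effective is divided by finitely many rational numbers into open intervals, on each of which the ample model $\phi_s\colon Y\dashrightarrow Y_s$ is constant.

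For rational $s$ in that interval, we have $y\notin\Bp(D_s)$ if and only if $\phi_s$ is an isomorphism near $y$ \cite[Theorem A]{BCL14}. Hence $t$ is an endpoint of one of the open intervals, and $\phi_t$ is not an isomorphism near $y$.

Let $\phi\colon Y\dashrightarrow Y'$ be the ample model for $s$ slightly larger than $t$. It is a birational contraction and an isomorphism near $y$, and we write $y$ also for $\phi(y)$. The divisors $D'_s\coloneqq\phi_*D_s$ are ample for such $s$. So $L'\coloneqq\phi_*\pi^*L$ and $S'\coloneqq\phi_*S$ are $\Qq$-Cartier. The divisor $D'_t$ is semiample, and defines a contraction $f\colon Y'\to Y_t$ with $\phi_t=f\circ\phi$. From
\[
D'_s-D'_t=(s-t)L',\qquad S'=tL'-D'_t,\qquad t>0,
\]
we see that $L'$ and $S'$ are $f$-ample. As $f$ is not an isomorphism near $y$, the fiber $\Phi=f^{-1}(f(y))$ has positive dimension. In particular, $\Phi$ meets $\Supp S'$.

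Put $\Theta'=\phi_*\Theta_Y$. Then $K_{Y'}+\Theta'\sim_\Qq-\mu L'$. The pair $(Y',\Theta')$ is klt at $y$, and is not klt at any point of $\Supp S'$.

\medskip

\noindent\textbf{Step 3.} We find a positive-dimensional lc center in $\Phi$.

Take $D\sim_\Qq\eta L$ as in Proposition \ref{prop:cut}, and let $V\subseteq\Sigma_r$ be the minimal center of $(W,\Theta+D)$ at $y$. Put $B=\Theta'+\phi_*\pi^*D$. Then $(Y',B)$ is lc at $y$, and its minimal center $V'$ at $y$ is the birational transform of $V$.

If $V'\not\subseteq\Phi$, choose an effective Cartier divisor on $Y_t$ which contains $f(y)$ but not $f(V')$. Add its pullback to $B$, with coefficient equal to its lc threshold at $y$. This makes the minimal center at $y$ smaller. After finitely many such operations, the pair $(Y',B)$ is lc at $y$,
\[
K_{Y'}+B\sim_{\Qq,f}-(\mu-\eta)L',
\]
and its minimal center $V'$ at $y$ lies both in $\Phi$ and in the birational transform of $V$.

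Suppose that $V'=\{y\}$. Let $G$ be a general very ample divisor through $y$, and for rational numbers $0<\gamma\ll\gamma'\ll1$ put
\[
B^*=(1-\gamma)B+\gamma\Theta'+\gamma'G.
\]
Then $-(K_{Y'}+B^*)$ is $f$-ample, and $y$ is an isolated point of $\Nklt(Y',B^*)$. Since $B^*\ge\Theta'$, this locus also contains $\Supp S'$. So its intersection with $\Phi$ is disconnected. This contradicts the Koll\'ar--Shokurov connectedness theorem \cite[Theorem 17.4]{Kol92}. Thus $\dim V'\ge1$.

\medskip

\noindent\textbf{Step 4.} We compare the degrees of a curve on $Y$ and on $Y'$.

Apply Proposition \ref{prop:adj}(1) to $(Y',B)$ and $V'$, taking for $A$ a small multiple of an ample divisor $D'_s$. Since $\eta\le\mu/2$ and $V'\subseteq\Phi$, we get a pair $(V'^\nu,\Xi)$ with
\[
-(K_{V'^\nu}+\Xi)\sim_\Qq\mu'\,\nu^*L',\qquad\mu'\ge\mu/4.
\]
A general complete intersection curve $C_0$ lies in the smooth locus of $V'^\nu$ and satisfies $-K_{V'^\nu}\cdot C_0\ge\mu'\,\nu^*L'\cdot C_0>0$. By the theorem of Miyaoka and Mori \cite[Theorem 5]{MM86}, through a general point of $V'$ there is a curve $C'\subseteq V'$ with
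\[
L'\cdot C'\le 2d/\mu'\le8d/\mu.
\]
We may assume that $C'$ meets the open set where $\phi^{-1}$ is an isomorphism. Its birational transform $C\subseteq Y$ is a complete curve contained in $V\subseteq\Sigma_r$.

Let $s>\sup_{z\in\Sigma_r}t(z)$ be rational. Then $C$ is disjoint from $\Bp(D_s)$. For $j$ sufficiently divisible, a general member of $|jD_s|$ therefore meets $C$ in finitely many points, at all of which $\phi$ is an isomorphism. Its pushforward to $Y'$ is effective and $\Qq$-Cartier, and does not contain $C'$. Hence $D'_s\cdot C'\ge D_s\cdot C$. Since $S\cdot C=0$ and $D'_t\cdot C'=0$, we obtain
\[
s\epsilon\le D_s\cdot C\le D'_s\cdot C'=(s-t)\,L'\cdot C'\le(s-t)\frac{8d}{\mu}.
\]
This says that $t\le\theta s$, and \eqref{eq:claim} follows.
\end{proof}

It remains to verify condition (2) of Proposition \ref{prop:propagate}. Let $(X,\Delta)$ be as in Theorem \ref{thm:main}. Put $H=-(K_X+\Delta)$, and let $W_0$ be the minimal lc center. For an lc center $W$, the function $\alpha$ is defined by \eqref{eq:alpha}. For $W=X$, we set $\alpha(P)=a(P,X,\Delta)$.

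\begin{proposition}\label{prop:order}
There is $\tau>0$, depending only on $n,m,\epsilon$, with the following property. Let $W$ be either $X$ or an lc center different from $W_0$. Then there are prime divisors $P_1,\dots,P_k$ over $W^\nu$, with $k\ge1$ and $\alpha(P_i)\le0$, such that $\min_i\ord_{P_i}D\le\tau$ for every effective $D\sim_\Qq\nu^*H$ on $W^\nu$.
\end{proposition}

\begin{proof}
Take a $\Qq$-factorial dlt modification of $(X,\Delta)$. Let $T$ be a stratum which is minimal among those mapping onto $W$; if $W=X$, this is the whole modification. Adjunction gives a dlt pair $(T,B)$ and a morphism $g\colon T\to W^\nu$ with $K_T+B\sim_\Qq-H$. Here and below, pullbacks of $H$ are again denoted by $H$.

Since $W_0\subsetneq W$, the pair $(T,B)$ has an lc center mapping onto $W_0$ \cite[Theorem 4.40]{Kol13}. So $S\coloneqq\lfloor B\rfloor=S_1+\dots+S_k$ is nonzero. By minimality no $S_i$ dominates $W$. Hence $\ord_{S_i}$ restricts on $\Cc(W)$ to $e_i\ord_{P_i}$, for some $e_i\in\Nn$ and some prime divisor $P_i$ over $W^\nu$.

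We have $\alpha(P_i)\le0$. This is clear if $W=X$. Otherwise, the modification is log smooth at the generic point of $S_i$. The exceptional divisor of the blow-up of $T$ is an lc place with center $W$, and the preimage of $S_i$ has coefficient $1$ in its different.

Replacing $T$ by a small $\Qq$-factorialization, we may assume that $T$ is $\Qq$-factorial.

\medskip

\noindent\textbf{Step 1.} Put $c=2n/\epsilon$ and $\delta=\min\{\frac1{2m},\frac1{2c}\}$. We show that no log discrepancy of $(T,B)$ lies in $(0,\delta)$.

Suppose that $0<a\coloneqq a(E,T,B)<\delta$, and let $Z\subseteq X$ be the image of $E$. Over a neighborhood of $W_0$, the divisor $2m(K_T+B)$ is Cartier by adjunction \cite[4.18]{Kol13}. If $Z$ met $W_0$, then $a$ would belong to $\frac1{2m}\Zz$. Thus $Z\cap W_0=\emptyset$. In particular, $E$ does not dominate $W$.

Take a crepant $\Qq$-factorial dlt model $(T_1,B_1)$ of $(T,B)$ on which $E$ is a divisor. Its coefficient in $B_1$ is $1-a\ge\frac12$. Run a minimal model program with scaling over $W^\nu$ for
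\[
K_{T_1}+B_1-\tfrac12E\sim_\Qq-H-\tfrac12E.
\]
This divisor is pseudo-effective over $W^\nu$. By \cite[Theorem 1.1]{Bir12}, the program ends with a model $T_2$ on which it is semiample over $W^\nu$. Each step is $E$-positive, so $E$ survives as a divisor $E_2$. The pushforward $(T_2,B_2)$ is crepant to $(T,B)$.

By Lemma \ref{lem:nef}, $(c-1)H-\frac12E_2$ is nef. Passing to the ample model of $-E_2$ over $W^\nu$, we see that $cH-\frac12E_2$ is semiample. Choose a general effective $G\sim_\Qq2cH-E_2$ with small coefficients, and let $\lambda\in[0,a]$ be the lc threshold of $E_2$ with respect to $(T_2,B_2)$. Then $(T_2,B_2+\lambda E_2+\lambda G)$ is lc, and
\[
-(K_{T_2}+B_2+\lambda E_2+\lambda G)\sim_\Qq(1-2c\lambda)H,\qquad 1-2c\lambda>0.
\]
This pair has one lc center mapping into $Z$ and another mapping onto $W_0$. This contradicts Lemma \ref{lem:meet}.

\medskip

\noindent\textbf{Step 2.} We bound the orders of vanishing.

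Every lc place of the dlt pair $(T,B)$ has order at least $1$ along $S$. By Step 1, the pair $(T,B-\frac12S)$ is therefore $\delta$-lc. So is $(T,B-\frac12S+H_T)$, for a general effective $H_T\sim_\Qq H$ with small coefficients. Its log canonical divisor is $\Qq$-linearly equivalent to $-\frac12S$, which is not pseudo-effective. By \cite[Corollary 1.3.3]{BCHM10}, a minimal model program ends with a Mori fiber space.

A general fiber $F$ is a $\delta$-lc Fano variety. We use the subscript $F$ for pushforward followed by restriction to $F$. The divisor $S_F$ is ample and integral. By Theorem \ref{thm:birkar}(1), there is a very ample divisor $A$ on $F$ with $-K_F\cdot A^{\dim F-1}\le\tau$, where $\tau$ depends only on $n$ and $\delta$.

Let $D\sim_\Qq\nu^*H$ be effective, and put $b=\min_i\ord_{P_i}D$. Then $g^*D\ge bS$. For $F$ general we have $-K_F\sim_\Qq B_F+(g^*D)_F\ge bS_F$. Intersecting with $A^{\dim F-1}$ gives $b\le\tau$.
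\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $d<n$, let $Z_d$ be the union of the lc centers of dimension at most $d$, and put $Z_n=X$. By induction on $d$ we find a multiple $N_d$ of $m$, depending only on $d,n,m,\epsilon$, such that $N_dH$ is Cartier near $Z_d$. We can take $N_0=m$, as $Z_0\subseteq W_0$.

Let $d\ge1$ and $y\in Z_d\setminus Z_{d-1}$. The minimal center $W$ at $y$ has dimension $d$, and we may assume that $W\ne W_0$. Put $L=N_{d-1}H$. This is an $\epsilon$-long integral divisor. It is Cartier at the generic point of $W$, because $W\supseteq W_0$. After adding a principal divisor, we may assume that $W\not\subseteq\Supp L$.

If $W=X$, put $\Theta=\Delta$. Otherwise, let $(W^\nu,\Theta)$ be given by Proposition \ref{prop:adj} with $A=\frac12H$. Then $(W^\nu,\Theta)$ and $\nu^*L$ satisfy $(*)$, with $\mu=1/N_{d-1}$ in the first case and $\mu=1/(2N_{d-1})$ in the second.

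The non-klt locus of $(W^\nu,\Theta)$ lies over $Z_{d-1}$, so $\nu^*L$ is Cartier near it. By Propositions \ref{prop:order} and \ref{prop:adj}(1), condition (2) of Proposition \ref{prop:propagate} holds with the constant $N_{d-1}\tau$. Hence $N'\nu^*L$ is Cartier for some $N'$ depending only on $d,n,m,\epsilon$. By Proposition \ref{prop:adj}(4), $N'L$ is Cartier at $y$. We put $N_d=N'N_{d-1}$, and finally $N=N_n$.
\end{proof}

\section{Proofs and remarks}\label{sec:rest}

\subsection{Proofs of the remaining results}

The next lemma is the usual passage from global to local indices, which goes back to Fujino \cite{Fuj01}. We include a proof for completeness.

\begin{lemma}\label{lem:local}
Let $n,p\in\Nn$. There is a multiple $m$ of $p$ such that $m(K_X+\Delta)$ is Cartier at $x$ whenever $(X,\Delta)$ is an lc pair of dimension $n$, $p\Delta$ is integral, and $x$ is a zero-dimensional lc center.
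\end{lemma}

\begin{proof}
We may assume that $n\ge2$. Take a $\Qq$-factorial dlt modification containing an lc place $E_0$ with center $x$. By \cite[Theorem 1.1]{Bir12}, a $(-E_0)$-minimal model program over $X$ makes $-E_0$ nef over $X$. Then $E_0$ is the whole fiber over $x$. Taking a dlt modification again, we get a $\Qq$-factorial dlt modification $(Y,\Delta_Y)\to X$ whose reduced fiber over $x$ is a divisor $E\le\lfloor\Delta_Y\rfloor$.

Adjunction gives a connected projective semi-log canonical pair $(E,B)$ with $K_E+B\sim_\Qq0$. The coefficients of $B$ lie in a DCC set of rational numbers depending only on $p$. By Theorem \ref{thm:hmx}(1), applied to the components of $E$, they lie in a fixed finite set. So Theorem \ref{thm:index} gives an even multiple $m$ of $p$, depending only on $n$ and $p$, such that $m(K_E+B)$ is Cartier and trivial.

By the classification of dlt surface germs, $m(K_Y+\Delta_Y)$ is then Cartier along an open subset $E^\circ\subseteq E$ whose complement has codimension at least two in $E$. Its restriction to $E^\circ$ is $m(K_E+B)|_{E^\circ}$.

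Let $r=\ind_x(m(K_X+\Delta))$. Shrink $X$, and let $\tilde Y$ be the normalization of $Y$ in the index one cover. Since $m\Delta_Y$ is integral, $\tilde Y\to Y$ is \'etale in codimension one. So $\tilde Y$ is klt, and hence Cohen--Macaulay. The preimage $\tilde E$ of $E$ is connected, being the fiber over the unique point above $x$. As it is the support of a Cartier divisor on $\tilde Y$, it is connected in codimension one.

On the other hand, the generator of $\Oo_X(rm(K_X+\Delta))$ defining the cover induces a trivialization of $rm(K_E+B)$. Because $H^0(E,\Oo_E)=\Cc$, this is the $r$-th power of a trivialization of $m(K_E+B)$. The preimage of $E^\circ$ therefore consists of $r$ disjoint copies of $E^\circ$. Thus $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
A zero-dimensional lc center is the minimal lc center. So the first assertion follows from Lemma \ref{lem:local} and Theorem \ref{thm:main}. By the cone theorem, $l(X,\Delta)\le2n$. Hence the lengths which are at least $\epsilon$ lie in the finite set $\frac1N\Zz\cap[\epsilon,2n]$.
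\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:acc}]
Let $(X,\Delta)\in\Ss$ satisfy $l(X,\Delta)\ge\epsilon$, and let $x$ be the zero-dimensional lc center. Let $\Delta'$ be the part of $\Delta$ formed by the components through $x$. By Theorem \ref{thm:hmx}(1), its coefficients lie in a fixed finite set.

By Theorem \ref{thm:hmx}(3), $\Delta'$ is a convex combination, with positive weights, of divisors $\Delta_j\ge0$ such that $(X,\Delta_j)$ is lc and $p\Delta_j$ is integral. Here $p$ depends only on $n$ and $\Ii$. Log discrepancies are affine functions of the boundary, so $x$ is an lc center of every $(X,\Delta_j)$.

As $\rho(X)=1$, the divisor $\Delta-\Delta_j$ is nef for some $j$. For this $j$, the pair $(X,\Delta_j)$ is Fano and has length at least $\epsilon$. By Theorem \ref{thm:point}, $A=-N(K_X+\Delta_j)$ is Cartier, where $N$ depends only on $n,\Ii,\epsilon$. Since $\rho(X)=1$ and $H^1(X,\Oo_X)=0$, we have $-(K_X+\Delta)\sim_\Rr qA$ for some $q>0$. The cone theorem gives a curve $C$ with $A\cdot C\le2nN$. Therefore
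\[
q(X,\Delta)\ge q\ge q_0\coloneqq\frac{\epsilon}{2nN}.
\]

Now suppose that $(X_i,\Delta_i)\in\Ss$ is a sequence with strictly increasing lengths $l_i$. Taking $\epsilon=l_1$, we find $q(X_i,\Delta_i)\ge q_0$ for all $i$. We have $l_i=k_i\,q(X_i,\Delta_i)$ with $k_i\in\Nn$, and $k_i\le2n/q_0$. Along a subsequence $k_i$ is constant, so the Fano indices strictly increase. This contradicts Theorem \ref{thm:hmx}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aux}]
Each $X$ in the statement is an lc Fano variety. If $l(X)\ge\epsilon$, then $l(X,\Delta)\ge\gamma_0\epsilon$. As $\gamma\le1$, Theorem \ref{thm:acc} gives $q(X,0)\ge q(X,\Delta)\ge q_0$, where $q_0>0$ depends only on $n,\Ii,\gamma_0,\epsilon$. We conclude by applying the last paragraph of the previous proof to the pairs $(X,0)$.
\end{proof}

\subsection{Concluding remarks}

The preprint \cite{OAI26} enters only through Lemma \ref{lem:local}. If $X$ itself is klt, that lemma follows instead from the boundedness of local complements \cite[Theorem 1.8]{Bir19}, because a complement $\Delta^+\ge\Delta$ must agree with $\Delta$ near an lc center which is a point. So for klt $X$, all our results are independent of \cite{OAI26}.

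\medskip

To obtain the full conjecture of Fujino and Ishitsuka, it would suffice to show that $l(X)\ge\epsilon$ bounds $q(X,0)$ from below for all $\Qq$-factorial lc Fano varieties of Picard number one and fixed dimension. Corollary \ref{cor:aux} suggests looking for a suitable boundary $\Delta$. Bounded complements control the coefficients of such a boundary, but they leave no positivity in $-(K_X+\Delta)$. We do not know how to achieve both at once.

\medskip

It would also be interesting to have an explicit value of $N$ in Theorem \ref{thm:main}. Our argument gives one in terms of the constants in Theorem \ref{thm:birkar}, but we do not expect it to be close to optimal.

\end{document}
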